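\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\NA}{\overline{\rm NA}}
\newcommand{\bir}{\dashrightarrow}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Supp}{Supp}

\title[Minimal Models on K\"ahler 3-folds]{A Direct Construction of Minimal Models for Generalized Pairs on K\"ahler 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
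In this article we give a simpler proof of the theorem of Das, Hacon and Y\'a\~nez on log terminal and log canonical models of generalized klt pairs on compact K\"ahler 3-folds. We do not assume the K\"ahler cone or contraction theorems. The main point is that suitable thickenings of the null locus of a nef and big adjoint class have $H^2(\OO)=0$, so that on them the class can be exchanged for a line bundle.
\end{abstract}

\tableofcontents

\section{Introduction}
In this article we will reprove the central existence theorem of the minimal model program for generalized K\"ahler 3-fold pairs. These pairs were introduced by Das, Hacon and Y\'a\~nez \cite{DHY23}, who allow the nef part of a generalized pair \cite{BZ16} to be a transcendental $(1,1)$ class. Their results on the geography of models, Mori fiber spaces, the cone theorem and flops all rest on the following statement \cite[Theorem 1.2]{DHY23}.

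\begin{theorem}\label{t-main}
Let $X$ be a compact K\"ahler 3-fold, $(X,B+\bbeta)$ a generalized klt pair, and $\alpha=K_X+B+\bbeta_X$. Suppose that either
\begin{enumerate}
\item $\alpha$ is big, or
\item $\alpha$ is pseudo-effective and $\bbeta_X$ is big.
\end{enumerate}
Then there are a log terminal model $X\bir X^{\rm m}$, a contraction $g:X^{\rm m}\to Z$ and a K\"ahler class $\omega_Z$ such that $K_{X^{\rm m}}+B^{\rm m}+\bbeta_{X^{\rm m}}\equiv g^*\omega_Z$. In case (1), $Z$ is the unique log canonical model.
\end{theorem}

The proof in \cite{DHY23} starts from the cone and contraction theorems for ordinary K\"ahler 3-fold pairs, which are the outcome of \cite{HP16,HP15,CHP16,DH20} (see also \cite{DH23}). It then repeats two proofs of \cite{DH20} under weaker hypotheses. Hacon and Xie \cite{HX26} have since proved the theorem in every dimension. Their induction on the dimension uses the cone theorem and the canonical bundle formula of \cite{HPa24}, a contraction theorem for non-klt pairs, and finiteness of models.

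We use none of these results. The theorems that we do quote are stated in Subsection \ref{s-known}. From them we prove directly the following form of the base-point free theorem \cite[Theorem 1.7]{DH20}.

\begin{theorem}\label{t-bpf}
Let $(X,B)$ be a $\Q$-factorial compact K\"ahler klt 3-fold pair, where $B$ is a $\Q$-divisor. If $\alpha$ is a nef class and $\omega:=\alpha-(K_X+B)$ is nef and big, then $\alpha$ is the pullback of a K\"ahler class under a contraction.
\end{theorem}

The simplification comes from two observations. The first concerns Theorem \ref{t-bpf} for big $\alpha$. Following \cite{HX26} (which builds on \cite{DH24}), we thicken the null locus of $\alpha$ by multiplier ideals and finish with Fujiki's blowing down theorem. In \cite{HX26} the thickenings are contracted by induction on the dimension and gluing. We observe that in dimension 3 they have $H^2(\OO)=0$, by Serre duality on a surface. So $\alpha$ can be replaced there by a line bundle, and the classical method of lifting sections applies (cf.\ \cite[Chapter 3]{KM98}, \cite{Amb03}). When $\alpha$ is not big, we use the MRC fibration and positivity of the relative adjoint class, as in \cite{HP15} and \cite{DHY23}.

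The second observation is that Theorem \ref{t-bpf} needs no extension to generalized pairs. In an MMP with scaling of an ordinary pair $(Y,\Delta)$, each threshold class is a positive multiple of $K_Y+\Delta$ plus an earlier threshold class, and the latter is nef and big. So Theorem \ref{t-bpf} applies at every stage, including the last one.

As a corollary we also recover \cite[Theorem 1.1]{DHY23}.

\begin{theorem}\label{t-flip}
Every flipping contraction of a generalized klt pair on a compact K\"ahler 3-fold has a flip.
\end{theorem}

Our method is special to dimension 3, and we do not revisit the other theorems of \cite{DHY23}.

Section 2 contains the definitions, the quoted results and five short lemmas. Theorem \ref{t-bpf} is proved in Subsections \ref{s-big} and \ref{s-nonbig}, Theorem \ref{t-main} in Subsection \ref{s-ltm}, and Theorem \ref{t-flip} in Subsection \ref{s-flip}.

\section{Preliminaries}
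All varieties are compact. A \emph{contraction} is a surjective morphism of normal varieties with connected fibers. A \emph{class} on $X$ is an element of $H^{1,1}_{\rm BC}(X)=H^1(X,\HH_X)$, where $\HH_X$ is the sheaf of real pluriharmonic functions, and $\equiv$ denotes equality of classes. A class is \emph{semi-ample} if it is the pullback of a K\"ahler class under a contraction. Pseudo-effectivity and bigness can be tested on a resolution. When we compare classes on a common resolution, we take it to be projective over the varieties involved and omit the pullbacks.

We freely use resolution, flattening and Chow's lemma \cite{Hir75}, the negativity lemma \cite[Lemma 1.3]{Wan21}, and the rigidity lemma. We also use the following consequence of the exponential sequence and of $0\to i\R\to\OO\to\HH\to0$. If $V$ is a compact complex space with $H^2(V,\OO_V)=0$, then every element of $H^2(V,\Z)$ is the Chern class of a line bundle. If $V$ is also reduced, then line bundles span $H^{1,1}_{\rm BC}(V)$.

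\subsection{Generalized Pairs and Models}
We follow \cite[Section 2]{DHY23}. A generalized pair $(X,B+\bbeta)$ is given by a log resolution $\mu:Y\to X$, an snc $\R$-divisor $B_Y$ with $\mu_*B_Y=B\geq0$, and a nef class $\bbeta_Y$, such that
\[K_Y+B_Y+\bbeta_Y\equiv\mu^*\alpha\]
for a class $\alpha=:K_X+B+\bbeta_X$ on $X$. We may pass to any higher log resolution by pulling back $K_Y+B_Y$ and $\bbeta_Y$. The discrepancies are the coefficients of $-B_Y$. The pair is generalized klt (resp.\ lc) if they are $>-1$ (resp.\ $\geq-1$). We say that $\bbeta_X$ is \emph{big} if $\bbeta_Y+E$ is big for some $\mu$-exceptional $\R$-divisor $E$. This is the usual notion when $\bbeta_X$ has local potentials.

Given a bimeromorphic map $\phi:X\bir X'$, let $B'$ be the sum of $\phi_*B$ and the divisors extracted by $\phi$, and put $\alpha'=K_{X'}+B'+\bbeta_{X'}$. For a generalized klt pair $(X,B+\bbeta)$, we call $\phi$
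\begin{itemize}
\item a \emph{log terminal model} if it extracts no divisor, $(X',B'+\bbeta)$ is $\Q$-factorial and generalized klt, $\alpha'$ is nef, and the discrepancy of each contracted divisor strictly increases;
\item a \emph{log canonical model} if $(X',B'+\bbeta)$ is generalized lc, $\alpha'$ is K\"ahler, and the discrepancy of no contracted divisor decreases.
\end{itemize}
A class is \emph{K\"ahler over $Z$} if it becomes K\"ahler after adding the pullback of a K\"ahler class on $Z$. A \emph{flipping contraction} is a small contraction $X\to Z$ of K\"ahler varieties with $X$ $\Q$-factorial, $\rho(X/Z)=1$ and $-\alpha$ K\"ahler over $Z$. Its \emph{flip} is a small contraction $X^+\to Z$ such that $K_{X^+}+B^++\bbeta_{X^+}$ is K\"ahler over $Z$.

\subsection{Known Results}\label{s-known}
Besides the theory of projective surfaces and the projective base-point free theorem for $\R$-divisors \cite[Theorem 3.9.1]{BCHM10}, we rely on the following.

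\begin{theorem}[{\cite[Theorem 0.5]{DP04}, \cite[Theorem 3.17]{Bou04}, \cite[Theorem 1.1]{CT15}}]\label{t-null}
Let $a$ be a class on a compact K\"ahler manifold of dimension $n$. If $a$ is nef, then it is big if and only if $a^n>0$. If $a$ is big, then after a sequence of blow ups $a\equiv\eta+D$, where $\eta$ is K\"ahler and $D\geq0$ is an snc $\R$-divisor. If $a$ is nef and big, we can arrange that $a^{n-1}\cdot S=0$ for every component $S$ of $D$.
\end{theorem}
The last assertion comes from resolving a K\"ahler current with analytic singularities along the null locus. Such decompositions persist under further blow ups, after moving a small exceptional divisor from $\eta$ to $D$.

\begin{theorem}[{\cite[Theorem 3.7]{Nak87}, \cite{Fuj22}}]\label{t-kv}
Let $h:Y\to Z$ be a projective morphism from a manifold, $L$ a line bundle, and $\Theta$ an snc $\R$-divisor with coefficients in $[0,1)$. If $L-K_Y-\Theta$ is nef and big over $Z$, then $R^ih_*L=0$ for $i>0$. Moreover, klt singularities are rational.
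\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Fuj75}}]\label{t-fujiki}
Let $G$ be an effective Cartier divisor on a complex space $Y$, and $g:G\to\bar G$ a proper surjective morphism. Assume that $\OO_G(-G)$ is $g$-ample and that $R^1g_*\OO_G(-jG)=0$ for all $j>0$. Then $g$ extends to a proper morphism $Y\to Z\supset\bar G$ which maps $Y\setminus G$ isomorphically onto $Z\setminus\bar G$.
\end{theorem}

\begin{theorem}\label{t-pos}
Let $Y$ be a compact K\"ahler manifold of dimension $3$.
\begin{enumerate}
\item \cite[Corollary 1.2]{Bru06} If $K_Y$ is not pseudo-effective, then $Y$ is uniruled.
\item \cite{Gue20} Let $Y\to T$ be a contraction onto a K\"ahler manifold, $\Delta$ an snc divisor with coefficients in $[0,1)$, and $\kappa$ a K\"ahler class. If $K_Y+\Delta+\kappa$ is K\"ahler on the general fiber, then $K_{Y/T}+\Delta+\kappa$ is pseudo-effective.
\end{enumerate}
\end{theorem}

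The last result concerns contractions that are already given and projective. It is due to Kawamata and Shokurov \cite{Kaw91,Sho92,Kaw92}. For the analytic statements see \cite[Theorems 3.1, 3.3 and 4.2]{DO24}.

\begin{theorem}\label{t-steps}
Let $(Y,\Delta)$ be a $\Q$-factorial compact K\"ahler klt 3-fold pair, where $\Delta$ is a $\Q$-divisor. Let $\varphi:Y\to Y'$ be a nontrivial contraction such that $-(K_Y+\Delta)$ is $\varphi$-ample.
\begin{enumerate}
\item Some curve $C$ contracted by $\varphi$ satisfies $-(K_Y+\Delta)\cdot C\leq6$.
\item Suppose that $\varphi$ is bimeromorphic, $Y'$ is K\"ahler, and $\varphi$ contracts an extremal ray of $\NA(Y)$. Then $\varphi$ is divisorial or has a flip. The resulting pair $(Y^+,\Delta^+)$ is $\Q$-factorial, K\"ahler and klt. We have $K_Y+\Delta\equiv K_{Y^+}+\Delta^++E$, where $E\geq0$ is exceptional over $Y^+$ and contains the contracted divisor, if there is one.
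\item Every sequence of such flips is finite.
\end{enumerate}
\end{theorem}
A divisorial contraction lowers the dimension of the span of the divisors in $H_4(Y,\R)$, and a flip preserves it. So every sequence of steps as in (2) is finite.

\subsection{Lemmas on (1,1) Classes}
The lemmas in this subsection are standard in substance, and we include their proofs.

\begin{lemma}\label{l-exc}
Let $\mu:Y\to X$ be a K\"ahler resolution of a normal variety, $E$ an exceptional $\R$-divisor, and $\sigma$ a closed semipositive $(1,1)$ form on $Y$. If $\mu^*\alpha+E-\sigma$ is pseudo-effective, then so is $\mu^*\alpha-\sigma$. In particular, if $\mu^*\alpha+E$ is pseudo-effective or big, then so is $\alpha$.
\end{lemma}
\begin{proof}
Let $\theta$ be a smooth representative of $\alpha$, and let $\mu^*\theta+[E]-\sigma+dd^cu$ be a positive current. Outside $\Ex(\mu)$ the function $u$ is $(\mu^*\theta-\sigma)$-psh. Hence it defines a $\theta$-psh function on $X$ minus an analytic set of codimension $\geq2$. As $X$ is normal, $u$ is bounded above \cite{GR56}. So it extends to a $(\mu^*\theta-\sigma)$-psh function on $Y$.
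\end{proof}

\begin{lemma}\label{l-smooth}
Let $(X,B+\bbeta)$ be a K\"ahler generalized klt pair such that $\bbeta_X$ or $\alpha=K_X+B+\bbeta_X$ is big. Then any modification of $X$ is dominated by a projective log resolution $\mu:Y\to X$ on which
\[K_Y+\Delta+\kappa\equiv c\,\mu^*\alpha+E.\]
Here $\Delta$ is an snc $\Q$-divisor with coefficients in $[0,1)$, $\kappa$ is K\"ahler, $E\geq0$ has support $\Ex(\mu)$, and $c>0$. If $\bbeta_X$ is big, we may take $c=1$.
\end{lemma}
\begin{proof}
We apply Theorem \ref{t-null} and take $0<\epsilon\ll1$. If $\bbeta_X$ is big, write $\bbeta_Y+E_0\equiv\eta+D$ with $E_0$ exceptional, and put
\[\Gamma=B_Y+\epsilon(D-E_0),\qquad\kappa=(1-\epsilon)\bbeta_Y+\epsilon\eta,\qquad c=1.\]
If $\alpha$ is big, write $\mu^*\alpha\equiv\eta+D$, and put $\Gamma=B_Y+\epsilon D$, $\kappa=\bbeta_Y+\epsilon\eta$ and $c=1+\epsilon$.

In both cases $K_Y+\Gamma+\kappa\equiv c\,\mu^*\alpha$, the coefficients of $\Gamma$ are $<1$, and its negative part is exceptional. Choose $E$ so that $\Delta=\Gamma+E$ has coefficients in $[0,1)$. Finally, perturb $\Delta$ to a $\Q$-divisor and absorb the difference in $\kappa$.
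\end{proof}

The next lemma is a form of \cite[12.1.4]{KM92} and \cite[Lemma 3.3]{HP16}.

\begin{lemma}\label{l-descend}
In the setting of Theorem \ref{t-bpf}, let $\mu:Y\to X$ be a projective log resolution and $a=\mu^*\alpha$. Let $h:Y\to Z$ be a projective contraction with $\dim Z\geq2$ which contracts exactly the $a$-trivial curves. Then $h=f\circ\mu$ for a contraction $f$, and $\alpha\equiv f^*\alpha_Z$ for a class $\alpha_Z$ on $Z$.
\end{lemma}
\begin{proof}
The rigidity lemma gives $f$. Write $K_Y+B_Y=\mu^*(K_X+B)$. The divisor $L=-\lfloor B_Y\rfloor$ is effective and exceptional, and $L-K_Y-\{B_Y\}\equiv\mu^*\omega-a$ is nef and big over both $X$ and $Z$. By Theorem \ref{t-kv}, for $i>0$,
\[R^ih_*\OO_Y=R^if_*\OO_X=R^ih_*\OO_Y(L)=0.\]
The exponential sequence shows that $R^1h_*\R=0$, and that every integral class of degree $2$ on a fiber $Y_z$ is a Chern class. The classes in $H^2(Y_z,\R)$ which vanish on all curves form a subspace defined over $\Q$. This subspace is zero, since a numerically trivial line bundle on a projective scheme has torsion Chern class \cite[Corollary 1.4.38]{Laz04}. So $a$ vanishes in $R^2h_*\R$.

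The sequence $0\to i\R\to\OO_Y\to\HH_Y\to0$ gives $h_*\HH_Y=\HH_Z$ and $R^1h_*\HH_Y\subset R^2h_*\R$. By the Leray spectral sequence, $a\equiv h^*\alpha_Z$. In the same way $\mu_*\HH_Y=\HH_X$, so $\mu^*$ is injective and $\alpha\equiv f^*\alpha_Z$.
\end{proof}

\begin{lemma}\label{l-kahler}
Let $\tau:W\to Z$ be a bimeromorphic contraction from a manifold, and let $\tau^*\alpha_Z\equiv\eta+D$ with $\eta$ K\"ahler and $D\geq0$. Suppose that $\Sigma=\tau(\Supp D)$ has dimension $\leq1$, that $\tau$ maps $W\setminus\Supp D$ isomorphically onto $Z\setminus\Sigma$, and that $\alpha_Z$ is positive on each curve in $\Sigma$. Then $\alpha_Z$ is K\"ahler.
\end{lemma}
\begin{proof}
Let $\theta$ be a smooth representative of $\alpha_Z$. A potential of the current $\eta+[D]$ gives a smooth function $u$ on $Z\setminus\Sigma$ which tends to $-\infty$ along $\Sigma$ and satisfies $\theta+dd^cu>0$. Since $H^2(\Sigma,\OO_\Sigma)=0$, the class $\alpha_Z|_\Sigma$ is that of an ample $\R$-line bundle, so it is K\"ahler. By \cite[Proposition 3.3(i)]{DP04} there is a smooth function $v$ near $\Sigma$ with $\theta+dd^cv>0$. For $C\gg0$, glue $u$ to a regularized maximum of $u$ and $v-C$. The result is a smooth function $w$ on $Z$ with $\theta+dd^cw>0$.
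\end{proof}

\begin{lemma}\label{l-surface}
Let $a$ be a nef class on a smooth compact K\"ahler surface $S$, with $a^2=0$ and $K_S\cdot a<0$. Then $a$ is a positive multiple of the fiber class of a contraction onto a curve with general fiber $\mathbb P^1$.
\end{lemma}
\begin{proof}
We have $H^0(S,K_S)=0$, so $S$ is projective and $a$ is the class of an $\R$-divisor. By the cone theorem for projective surfaces, $a=z+\sum c_iC_i$, where $z\in\overline{\rm NE}(S)$, $K_S\cdot z\geq0$, $c_i>0$, and the $C_i$ are $K_S$-negative extremal rational curves. The sum is not empty, and $a\cdot C_1=0$ because $a^2=0$. By the Hodge index theorem, $C_1^2\leq0$. If $C_1^2=0$, then $C_1$ is the fiber of a ruling and $a$ is proportional to it. Otherwise $C_1$ is a $(-1)$-curve. We contract it and conclude by induction on the Picard number.
\end{proof}

\section{Threefold Generalized MMP}

\subsection{Base-Point Freeness for Big Classes}\label{s-big}

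\begin{proposition}\label{p-big}
Theorem \ref{t-bpf} holds when $\alpha$ is big.
\end{proposition}
\begin{proof}
Choose a projective log resolution $\mu:Y\to X$, and write $K_Y+B_Y=\mu^*(K_X+B)$ and $a=\mu^*\alpha$. By Theorem \ref{t-null} we may assume that $a\equiv\eta+D$, that $a^2\cdot S=0$ for every component $S$ of $D$, and that $\Supp B_Y\cup\Supp D$ is snc. An $a$-trivial curve is $D$-negative, so it lies in $D$. If $D=0$, there is nothing to prove.

As the K\"ahler cone is open, we may assume that the coefficients of $D$ are linearly independent over $\Q$. Then $\lfloor B_Y+tD\rfloor$ jumps at numbers $0<t_1<t_2<\cdots$, each time by a single component $S_k$ of $D$. Put $t_0=0$ and
\[L_k=-\lfloor B_Y+t_kD\rfloor=A_k-N_k,\]
where $A_k,N_k\geq0$ have no common component. Thus $L_{k-1}=L_k+S_k$ and $N_0=0$, and every $A_k$ is exceptional. So $J_k=\mu_*\OO_Y(L_k)=\mu_*\OO_Y(-N_k)$ is an ideal sheaf. It defines a subspace $V_k\subset X$ with support $\mu(N_k)$, and $V_0=\emptyset$. We have
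\[L_k\equiv K_Y+\{B_Y+t_kD\}+\mu^*\omega+t_k\eta-(1+t_k)a.\]
By Theorem \ref{t-kv}, $R^i\mu_*\OO_Y(L_k)=0$ for $i>0$. It follows that, for $k\geq1$ and $S=S_k$,
\begin{equation}\label{e-quot}
J_{k-1}/J_k=\mu_*\OO_S(L_{k-1}),\qquad R^i\mu_*\OO_S(L_{k-1})=0\quad(i>0).
\end{equation}
By adjunction,
\begin{equation}\label{e-adj}
L_{k-1}|_S\equiv K_S+\Theta+\kappa-(1+t_k)a|_S,
\end{equation}
where $\Theta=\{B_Y+t_kD\}|_S$ is snc with coefficients in $[0,1)$, and $\kappa=(\mu^*\omega+t_k\eta)|_S$ is K\"ahler.

\begin{claim}\label{c-h2}
$H^2(V_k,\OO_{V_k})=0$ for all $k$.
\end{claim}
\begin{proof}
By \eqref{e-quot} and Serre duality, $H^2(X,J_{k-1}/J_k)$ is dual to the space of sections of $K_S-L_{k-1}|_S$. If there were a nonzero section, then by \eqref{e-adj} the nef class $a|_S$ would be big. This contradicts $a^2\cdot S=0$. The claim follows by induction from
\[0\to J_{k-1}/J_k\to\OO_{V_k}\to\OO_{V_{k-1}}\to0.\qedhere\]
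\end{proof}

\begin{claim}\label{c-fib}
Every component $S$ of $D$ is projective. It has a contraction $h_S:S\to C_S$ onto a point or a curve such that $a|_S$ is the pullback of a K\"ahler class. If $C_S$ is a curve, then either $h_S$ is the Stein factorization of $\mu|_S$, or its general fiber is $\mathbb P^1$.
\end{claim}
\begin{proof}
If $a|_S\equiv0$, let $C_S$ be a point. If $a|_S\not\equiv0$ and $S$ is exceptional, then $\mu(S)$ is a curve and we take the Stein factorization.

In the remaining case $S$ has coefficient $0$ in $L_0$. Let $k$ be the first index with $S_k=S$. Then $S$ is not a component of $A=A_{k-1}$ or of $N=N_{k-1}$. By \eqref{e-quot}, every local section of $\mu_*\OO_S(A-N)$ is the restriction of a holomorphic function. Suppose that a curve $C\subset A\cap S$ is not contracted by $\mu$. Then $\mu|_S$ is finite over a neighborhood of a general point of $\mu(C)$, and $C\not\subset N$ by the snc condition. So $\mu_*\OO_S(A-N)$ has a local section with a pole along $C$, a contradiction.

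Hence $A|_S\cdot a|_S=0$. Intersecting \eqref{e-adj} with $a|_S$ gives
\[K_S\cdot a|_S=-(N|_S+\Theta+\kappa)\cdot a|_S<0,\]
and Lemma \ref{l-surface} provides $h_S$. In all cases the K\"ahler class $\eta|_S\equiv a|_S-D|_S$ is the class of an $\R$-divisor, so $S$ is projective.
\end{proof}

\begin{claim}\label{c-bundle}
Suppose that $\Supp N_n=\Supp D$. Then there is a semi-ample line bundle $M$ on $V_n$ whose pullback $M_S$ to each component $S$ of $D$ is numerically a positive multiple of $a|_S$.
\end{claim}
\begin{proof}
Consider the classes in $H^2(V_n,\R)$ whose pullback to each $S$ lies in $h_S^*H^2(C_S,\R)$. They form a subspace which is defined over $\Q$ and contains $\alpha|_{V_n}$. Take a rational point of it close to $\alpha|_{V_n}$ and clear denominators. By Claim \ref{c-h2}, the result is the Chern class of a line bundle $M$, and each $M_S$ is numerically a positive multiple of $a|_S$.

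We prove by induction on $k\leq n$ that $M|_{V_k}$ is semi-ample. Write $S=S_k$ and $L_{k-1}=A-N$ as above, and let $m$ be sufficiently large and divisible. By \eqref{e-quot}, \eqref{e-adj} and Theorem \ref{t-kv},
\begin{equation}\label{e-van}
H^i(V_k,(J_{k-1}/J_k)\otimes M^m)=H^i(S,(A-N)|_S+mM_S)=0\qquad(i>0).
\end{equation}
So the sections of $M^m$ on $V_{k-1}$ lift to $V_k$, and their lifts generate $M^m$ at the points of $V_{k-1}$.

Now let $x\in V_k\setminus V_{k-1}$. Then $x=\mu(y)$ for some $y\in S$, the divisor $S$ is not a component of $A$ or $N$, and $\mu(S)\subset V_k$. Let $\Phi$ be the reduced fiber of $h_S$ through $y$. It is connected and $M_S|_\Phi$ is numerically trivial. So a section of $mM_S$ vanishes either everywhere or nowhere on $\Phi$. It therefore suffices to find a section of $M^m$ on $V_k$ whose pullback is not identically zero on $\Phi$.

If $\Phi$ meets $N$, then $\mu(\Phi)$ meets $V_{k-1}$, and one of the lifted sections will do. Suppose that $\Phi\cap N=\emptyset$. By \eqref{e-quot}, a section $s$ of $(A-N)|_S+mM_S$ defines a section of $(J_{k-1}/J_k)\otimes M^m\subset M^m|_{V_k}$. The pullback of the latter to $S$ is $s$, viewed as a meromorphic section of $mM_S$. So it remains to find $s$ which, viewed in this way, is not identically zero on $\Phi$.

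If $C_S$ is a curve, then by the last part of Claim \ref{c-fib}, $M_S$ is the pullback of an ample line bundle on $C_S$. The divisor $N|_S$ lies in finitely many fibers other than $\Phi$, so we can take $s$ to be a suitable section of $mM_S-N|_S$. If $C_S$ is a point, then $\Phi=S$, $N|_S=0$, and \eqref{e-van} also holds for $m=0$. Thus
\[h^0(A|_S+mM_S)=\chi(A|_S+mM_S)=\chi(A|_S)=h^0(A|_S)>0,\]
and any nonzero $s$ will do.
\end{proof}

We can now contract $D$. For each component $S$, the divisor $-D|_S\equiv\eta|_S-a|_S$ is $h_S$-ample. Choose an integral divisor $G_0\geq0$ with the same support as $D$, such that each $-G_0|_S$ is $h_S$-ample. By Serre vanishing there is an $\ell>0$ such that
\begin{equation}\label{e-serre}
R^1h_{S*}\OO_S(-iG_0-G')=0
\end{equation}
for all $S$, all $i\geq\ell$ and all integral divisors $0\leq G'\leq G_0$. Put $G=\ell G_0$, and choose $n$ with $N_n\geq G$. Then $\mu$ induces a morphism $G\to V_n$. Compose it with the morphism given by a power of the bundle $M$ of Claim \ref{c-bundle}, and let $g:G\to\bar G$ be the Stein factorization.

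On each $S$, the map $g$ is $h_S$ followed by a finite morphism. So $\dim\bar G\leq1$ and $\OO_G(-G)$ is $g$-ample. For $j>0$, the sheaf $\OO_G(-jG)$ has a finite filtration whose quotients are sheaves as in \eqref{e-serre}. So $R^1g_*\OO_G(-jG)=0$.

Theorem \ref{t-fujiki}, followed by normalization, gives a bimeromorphic contraction $h:Y\to Z$ which contracts exactly the $a$-trivial curves. It is projective because $-G$ is $h$-ample. By Lemma \ref{l-descend}, $\alpha\equiv f^*\alpha_Z$ for a contraction $f:X\to Z$. Each curve in $h(G)$ is the image of a curve on which $a$ is positive. So $\alpha_Z$ is K\"ahler by Lemma \ref{l-kahler}.
\end{proof}

\subsection{Base-Point Freeness for Non-Big Classes}\label{s-nonbig}

\begin{proof}[Proof of Theorem \ref{t-bpf}]
By Proposition \ref{p-big}, we may assume that $\alpha$ is not big. If $H^2(X,\OO_X)=0$, then line bundles span $H^{1,1}_{\rm BC}(X)$. In this case $X$ is projective \cite{Gra62}, and \cite[Theorem 3.9.1]{BCHM10} applies. So assume that $H^2(X,\OO_X)\neq0$.

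Apply Lemma \ref{l-smooth} to $(X,B)$ with nef part $\omega$. On arbitrarily high resolutions $\mu:Y\to X$ we get
\begin{equation}\label{e-smooth}
K_Y+\Delta+\kappa\equiv a+E,\qquad a=\mu^*\alpha.
\end{equation}
Whenever we change $Y$ below, we choose $\Delta$, $\kappa$ and $E$ anew. By Lemma \ref{l-exc}, the class \eqref{e-smooth} is not big. So $K_Y$ is not pseudo-effective, and $Y$ is uniruled by Theorem \ref{t-pos}(1).

As $X$ has rational singularities, $Y$ carries a nonzero holomorphic $2$-form. This form descends to the base of the MRC fibration \cite{Cam04}. Hence we may assume that there is a contraction $\pi:Y\to T$, with general fiber $F\cong\mathbb P^1$, onto a smooth K\"ahler surface with $H^0(T,K_T)\neq0$. By Theorem \ref{t-pos}(2), for every K\"ahler class $\kappa'$,
\begin{equation}\label{e-psef}
(K_Y+\Delta+\kappa')\cdot F>0\quad\Longrightarrow\quad K_Y+\Delta+\kappa'\text{ is pseudo-effective}.
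\end{equation}
If $a\cdot F>0$, then taking $\kappa'=(1-\delta)\kappa$ with $0<\delta\ll1$ shows that \eqref{e-smooth} is big. Therefore $a\cdot F=0$.

\begin{claim}\label{c-base}
After passing to higher models of $Y$ and $T$, we have $a\equiv\pi^*\alpha_T$ for a nef and big class $\alpha_T$.
\end{claim}
\begin{proof}
Flatten $\pi$. The fibers of the flat family are curves in $Y$ homologous to $F$. Since $a$ is nef, it has degree zero on all of their components. So, on any higher model, $a$ vanishes in $R^2\pi_*\R$.

Next we check that $R^1\pi_*\R=0$. Let $U\subset T$ be a ball, and $U^\circ\subset U$ the locus over which $\pi$ is a $\mathbb P^1$-bundle. The group $H_1(\pi^{-1}U^\circ,\R)=H_1(U^\circ,\R)$ surjects onto $H_1(\pi^{-1}U,\R)$. It is spanned by small loops around the curves in $U\setminus U^\circ$. A multiple of such a loop lifts to the boundary of a small disc transverse to a divisor dominating the curve. Hence $H_1(\pi^{-1}U,\R)=0$.

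By the Leray spectral sequence, $a=\pi^*\alpha_T$ with $\alpha_T\in H^2(T,\R)$. The class $\alpha_T$ has type $(1,1)$ because $\pi^*$ is an injective morphism of Hodge structures. It is nef because its pullback is nef \cite[Lemma 2.38]{DHP24}.

Choose a K\"ahler class $\omega_T$ so small that $\kappa-\pi^*\omega_T$ is K\"ahler. Apply \eqref{e-psef} to $\kappa'=(1+\delta)\kappa-\pi^*\omega_T$ and let $\delta\to0^+$. We find that $a+E-\pi^*\omega_T$ is pseudo-effective. By Lemma \ref{l-exc}, so is $\pi^*(\alpha_T-\omega_T)$. Intersecting with $\kappa\cdot\pi^*\alpha_T$ and with $\kappa\cdot\pi^*\omega_T$ gives $\alpha_T^2\geq\alpha_T\cdot\omega_T\geq\omega_T^2>0$.
\end{proof}

Blowing up $T$ further, we may write $\alpha_T\equiv\eta+D$ as in Theorem \ref{t-null}. The components of $D$ are exactly the $\alpha_T$-trivial curves. The divisor $D$ is negative on each of them, so their intersection matrix is negative definite. By \cite{Gra62} they are contracted by a bimeromorphic morphism $\tau:T\to Z$, which is projective because $-D$ is $\tau$-ample.

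The map $Y\bir\mathbb P_T(\pi_*\OO_Y(-K_Y))$ is bimeromorphic onto its image. So, replacing $Y$ by a higher model, we may assume that $\pi$ is projective. Now Lemma \ref{l-descend} applies to $h=\tau\circ\pi$ and gives $\alpha\equiv f^*\alpha_Z$. Then $\tau^*\alpha_Z\equiv\alpha_T$, and $\alpha_Z$ is K\"ahler by Lemma \ref{l-kahler}.
\end{proof}

\subsection{Existence of Log Terminal Models}\label{s-ltm}
We first show how to make one step of the MMP. The use of the length bound in the following proof is a standard device from the projective case.

\begin{lemma}\label{l-step}
Let $(Y,\Delta)$ be as in Theorem \ref{t-steps}, and put $K=K_Y+\Delta$. Let $h:Y\to Z$ be a bimeromorphic contraction and $\gamma=h^*\gamma_Z$, where $\gamma_Z$ is K\"ahler. If $\gamma+\epsilon K$ is not nef for any $\epsilon>0$, then there is a $K$-flip or a $K$-negative divisorial contraction over $Z$.
\end{lemma}
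\begin{proof}
The areas of curves on $Z$ are bounded below by a positive constant. Choose $\ell>0$ such that $\ell\gamma_Z\cdot C>6$ for every curve $C\subset Z$. The classes $K+\ell\gamma+\kappa$, with $\kappa$ K\"ahler, form a connected open set. It contains both K\"ahler classes and classes that are not nef, so it meets the boundary of the nef cone. Boundary points of a convex set with a unique supporting hyperplane are dense in the boundary. Let $\xi=K+\ell\gamma+\kappa$ be such a point.

By Theorem \ref{t-bpf}, $\xi$ is the pullback of a K\"ahler class under a contraction $\varphi:Y\to Y'$. This is not an isomorphism, since $\xi$ is not K\"ahler. As $-K\equiv\ell\gamma+\kappa-\xi$, the divisor $-K$ is $\varphi$-ample. By the choice of $\xi$, the face $\xi^\perp\cap\NA(Y)$ contracted by $\varphi$ is a ray. By Theorem \ref{t-steps}(1) it contains a curve $C$ with
\[\ell\gamma\cdot C<-K\cdot C\leq6.\]
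So $\gamma\cdot C=0$, and $h$ factors through $\varphi$. In particular $\varphi$ is bimeromorphic, and Theorem \ref{t-steps}(2) applies.
\end{proof}

\begin{proposition}\label{p-mmp}
Let $(Y,\Delta)$ be as in Theorem \ref{t-steps}, and let $\kappa$ be a K\"ahler class such that $\alpha_0=K_Y+\Delta+\kappa$ is pseudo-effective. Then there are a finite sequence $Y\bir Y_n$ of $(K_Y+\Delta)$-flips and divisorial contractions, and a semi-ample class $\alpha_n$ on $Y_n$, such that $\alpha_0\equiv\alpha_n+E_n$. Here $E_n\geq0$ is exceptional over $Y_n$ and contains every divisor contracted by $Y\bir Y_n$.
\end{proposition}
\begin{proof}
We run the MMP with scaling as in \cite{BCHM10}. Write $K_i=K_{Y_i}+\Delta_i$. On the $i$-th model we will have a big and semi-ample class $\gamma_i$ and a number $r_i>0$, such that $\alpha_i:=\gamma_i+r_iK_i$ satisfies $\alpha_0\equiv\alpha_i+E_i$ with $E_i$ as in the statement. We start with $\gamma_0=\kappa$ and $r_0=1$. By Lemma \ref{l-exc}, each $\alpha_i$ is pseudo-effective.

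Let $s\in[0,r_i]$ be the largest number such that $\gamma=\gamma_i+sK_i$ is nef. Then $\gamma$ is semi-ample. This is clear if $s=0$. If $s>0$, it follows from Theorem \ref{t-bpf}, because $\gamma/s-K_i=\gamma_i/s$ is nef and big.

If $s=r_i$, then $\gamma=\alpha_i$ and we stop. Otherwise $\gamma=(1-s/r_i)\gamma_i+(s/r_i)\alpha_i$ is big. So it is the pullback of a K\"ahler class $\gamma_Z$ under a bimeromorphic contraction $Y_i\to Z$. Lemma \ref{l-step} gives a step $Y_i\bir Y_{i+1}$ over $Z$. Let $\gamma_{i+1}$ be the pullback of $\gamma_Z$, and let $r_{i+1}=r_i-s$. Then $\alpha_i-\alpha_{i+1}\equiv r_{i+1}(K_i-K_{i+1})$, so Theorem \ref{t-steps}(2) gives $E_{i+1}$. The process stops by Theorem \ref{t-steps}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Write $K_Y+\Delta+\kappa\equiv c\,\mu^*\alpha+E$ as in Lemma \ref{l-smooth}, and apply Proposition \ref{p-mmp}. Put $X^{\rm m}=Y_n$ and $\alpha^{\rm m}=\alpha_n/c$. Thus $X^{\rm m}$ is $\Q$-factorial, and $\alpha^{\rm m}\equiv g^*\omega_Z$ for a contraction $g:X^{\rm m}\to Z$ and a K\"ahler class $\omega_Z$. On a common log resolution $W$ we have
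\begin{equation}\label{e-model}
\alpha\equiv\alpha^{\rm m}+E',\qquad E'=(E_n-E)/c.
\end{equation}
The divisor $-E'$ is nef over $X$, and the pushforward of $E'$ to $X$ is effective. By the negativity lemma, $E'\geq0$. So $E\leq E_n$, and $Y\bir X^{\rm m}$ contracts every $\mu$-exceptional divisor. This means that $X\bir X^{\rm m}$ extracts no divisor. Moreover, $E'$ is exceptional over $X^{\rm m}$ and contains each divisor of $X$ that is contracted. By \eqref{e-model},
\[K_W+(B_W-E')+\bbeta_W\equiv\alpha^{\rm m}.\]
Hence $(X^{\rm m},B^{\rm m}+\bbeta)$ is a generalized klt pair with class $\alpha^{\rm m}$. Its discrepancies exceed those of $(X,B+\bbeta)$ by the coefficients of $E'$. So $X^{\rm m}$ is a log terminal model.

Suppose that $\alpha$ is big. Then $\alpha^{\rm m}$ is big by Lemma \ref{l-exc}, so $g$ is bimeromorphic. The same formula shows that $Z$ is a log canonical model.

Let $Z'$ be another log canonical model, with K\"ahler class $\omega_{Z'}$. On a common resolution write $\alpha\equiv\omega_{Z'}+E''$, where $E''$ records the change in discrepancies. The negativity lemma over $X$ gives $E''\geq0$. A divisor extracted by $X\bir Z'$ would have discrepancy $-1$ on $Z'$, and hence a negative coefficient in $E''$. So there is none, and $E''$ is exceptional over $Z'$. Applying the negativity lemma over $Z$ and over $Z'$ to $E'-E''\equiv\omega_{Z'}-\omega_Z$ gives $E'=E''$. Thus the morphisms from the resolution to $Z$ and $Z'$ contract the same curves, and $Z\cong Z'$ by the rigidity lemma.
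\end{proof}

\subsection{Existence of Flips}\label{s-flip}

\begin{proof}[Proof of Theorem \ref{t-flip}]
Let $f:X\to Z$ be the flipping contraction, and put $\gamma=K_X+B+\bbeta_X$. The set $\Sigma=f(\Ex(f))$ is finite. By Chow's lemma, some sequence $X'\to Z$ of blow ups with centers over $\Sigma$ dominates $X$. So there is a divisor $D\geq0$ on $X'$, lying over $\Sigma$, such that $-D$ is ample over $Z$. Take a K\"ahler class $\omega_Z$ such that $\omega_Z-D$ is K\"ahler on $X'$. Multiplying $\omega_Z$ and $D$ by a large number, we may assume that $\eta=\gamma+\omega_Z-D$ is K\"ahler on $X'$.

Add $2f^*\omega_Z$ to the nef part of the pair. We get a generalized klt pair whose class $\gamma+2\omega_Z\equiv\omega_Z+\eta+D$ is big. By Theorem \ref{t-main} it has a log canonical model $X^+$, with K\"ahler class $\alpha^+$, and $X\bir X^+$ extracts no divisor. On a common resolution $W$ we have
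\[\alpha^+\equiv\omega_Z+\eta+(D-E),\]
where $E\geq0$ is exceptional over $X^+$. The negativity lemma over $X^+$ gives $0\leq D-E\leq D$. So $\alpha^+$ is positive on every curve of $W$ whose image in $Z$ is a curve. By the rigidity lemma, $X^+\bir Z$ is a morphism $f^+$. It is small because $f$ is small. Finally, $K_{X^+}+B^++\bbeta_{X^+}\equiv\alpha^+-2(f^+)^*\omega_Z$ is K\"ahler over $Z$.
\end{proof}

\end{document}
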